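\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wdeg}{wdeg}

\title{Painlev\'e Systems from Multi-Poisson Structures:\\ Arbitrary Simple Lie Algebras and Arbitrary Leading Terms}
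\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiba's method turns an isospectral Lax equation on $\fg$-valued polynomials of degree $n$ into an isomonodromic one, provided that a parameter of the symplectic leaves satisfies an exactness condition. We prove that this condition can be met for every simple Lie algebra $\fg$, every $n$ and every leading coefficient, which may be nilpotent or singular, when the next coefficient is generic. We determine exactly which flows satisfy it. The resulting Hamiltonian systems are compatible and have the Painlev\'e property. For a regular nilpotent leading coefficient they give a hierarchy with polynomial Hamiltonians whose solutions are meromorphic on the whole space of times. We also remove the hypothesis from Chiba's integrability theorem.
\end{abstract}

\noindent\emph{Key words:} Painlev\'e property; Lax equations; multi-Poisson structure; ramified singularities.

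\section{Introduction}

A system of differential equations has the Painlev\'e property if its solutions continue meromorphically along every path that avoids a fixed singular set. The main examples are isomonodromic deformation equations
\begin{equation}\label{iso}
\frac{\pa L}{\pa t}=[A,L]+\frac{\pa A}{\pa\la},
\end{equation}
where $L$ and $A$ are rational in the spectral parameter $\la$. Without its last term, \eqref{iso} is an isospectral deformation equation. Equations of the latter kind are easy to produce from Lie algebras.

Chiba \cite{Chi} proposed a way to pass from the isospectral equations to the isomonodromic ones. Let $\fg$ be a complex simple Lie algebra of dimension $d$ and rank $h$. Fix $X_0\in\fg$ and $n\ge1$. The affine space
\[
\fg^0_n=\{X=X_0\la^n+X_1\la^{n-1}+\dots+X_n \mid X_1,\dots,X_n\in\fg\}
\]
carries compatible Poisson tensors $P_{k+1}$, $0\le k\le n$ \cite{MM}. Chiba proves that the spectral invariants of $X$ generate completely integrable Lax equations, assuming that they are functionally independent \cite[Theorem~2.4]{Chi}. This assumption forces $X_0$ to be regular. He then observes that if a parameter $\alpha$ of the symplectic leaves satisfies
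\begin{equation}\label{cond}
\frac{\pa X}{\pa\alpha}=\la^l\frac{\pa A}{\pa\la},
\end{equation}
then the substitution $\alpha=t$ gives \eqref{iso} for $L=\la^{-l}X$. The existence of $\alpha$, and of coordinates in which \eqref{cond} holds, is a hypothesis in \cite{Chi}. It is checked by hand for $(\fg,n)=(\mathfrak{sl}_2,2)$, $(\mathfrak{sl}_2,3)$ and $(\mathfrak{so}_5,1)$, always with $l=n-k$ for the tensor $P_{k+1}$.

Condition \eqref{cond} also appears in the work of Harnad \cite{Har}. Bertola, Harnad and Hurtubise \cite{BHH} solved it for rational matrices whose leading terms have distinct eigenvalues, and Yamakawa \cite{Yam} treated unramified singularities. From these papers we take the idea of regarding the right side of \eqref{cond} as a vector field, and of reading the times and the Hamiltonians from the eigenvalues of $L$. For $\mathfrak{sl}_2$, explicit coordinates were found by Marchal and Alameddine \cite{MA}, and in the ramified case by Alameddine \cite{Ala}, who leaves the ramified case of higher rank open. Hayford \cite{Hay} studied the Hamiltonian structure of one ramified system of rank three. For $\mathfrak{gl}_r$ with an arbitrary leading term and a generic subleading term, the deformation equations and a spectral formula for the tau function are due to Bertola and Mo \cite{BM}. See \cite{BS,Ina} for moduli of ramified connections on vector bundles.

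The Painlev\'e property was proved for Fuchsian and generic unramified systems by Miwa and Malgrange \cite{Miw,Mal}, and for the Gelfand--Dikii similarity and string equations by Beals and Sattinger \cite{BeSa}. It does not follow from the form \eqref{iso} alone \cite{DK}.

The purpose of this paper is to prove that the method works for every $\fg$, $n$, $k$ and $X_0$, on a dense open subset of $\fg^0_n$. The results are as follows.
\begin{itemize}
\item The isospectral equations are completely integrable, with no assumption on $X_0$ (Theorem~\ref{thm:int}).
\item Condition \eqref{cond}, with $l=n-k$, holds simultaneously for
\begin{equation}\label{mu}
\mu=hk+h\max(n-k-1,0)
\end{equation}
times, and this number is optimal. Thus $\mu=h(n-1)$ if $k<n$ and $\mu=hn$ if $k=n$. For $hk$ of the times, $A$ is a polynomial as in \cite{Chi}. For the others it has a pole at $\la=0$. The resulting equations form a compatible Hamiltonian system (Theorems~\ref{thm:main} and~\ref{thm:red}).
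\item This system has the Painlev\'e property. Its fixed singularities lie on finitely many explicit hyperplanes (Theorem~\ref{thm:PP}).
\item If $X_0$ is regular, the Hamiltonians are polynomial in the first $hk$ times. If $X_0$ is regular nilpotent and $k=n$, they are quasihomogeneous polynomials in global Darboux coordinates, and all solutions are meromorphic on $\C^{hn}$ (Section~\ref{sec:poly}).
\end{itemize}
Table~\ref{tab} lists some systems of the last kind. Its first three rows are the cases from which \cite{Chi} obtains $\mathrm{P_I}$, $(\mathrm{P_I})_2$ and Cosgrove's equation F-VI. When $k=n$, one direction in the space of times is just the translation of $\la$.

\begin{table}[h]\centering
\caption{Weights for $X_0$ regular nilpotent and $k=n$.}\label{tab}\vspace{1mm}
\begin{tabular}{|c|c||c|c|c|}\hline
$\fg$ & $n$ & dimension & $\wdeg(t_a)$ & $\wdeg(H_a)$\\ \hline\hline
$\mathfrak{sl}_2$ & 2 & 2 & $4,2$ & $6,8$\\ \hline
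$\mathfrak{sl}_2$ & 3 & 4 & $6,4,2$ & $8,10,12$\\ \hline
$\mathfrak{so}_5$ & 1 & 4 & $6,4$ & $8,10$\\ \hline
$G_2$ & 1 & 8 & $10,6$ & $12,16$\\ \hline
$F_4$ & 1 & 40 & $22,18,16,12$ & $24,28,30,34$\\ \hline
\end{tabular}
\end{table}

The difficulty is that, unless $X_0$ is regular semisimple, the eigenvalues of $L$ are in general Puiseux series and its spectral projections have poles at $\la=\infty$. We bound these poles by differentiating the eigenvalues of $X_0+zx$ with respect to $x$ (Proposition~\ref{prop:key}). No normal form of $X_0$ is used. A second estimate (Lemma~\ref{lem:theta}) relates the eigenvalues of $L$ to the formal solutions of $\pa_\la-L$.

Two restrictions remain. First, $X_0$ is fixed, as in \cite{Chi}, so we do not deform the leading terms at $\la=\infty$. Second, $X_1$ must lie outside a hypersurface; Example~\ref{ex} shows that this cannot simply be dropped.

\section{Settings}

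Let $G$ be the adjoint group, $\fh$ a Cartan subalgebra, $W$ the Weyl group and $(\,,)$ the Killing form. Let $\varphi_1,\dots,\varphi_h$ be basic invariant polynomials, of degrees $m_i+1$. The coefficients of $\varphi_i(X)$ in $\la$ are denoted by $\psi_{i,j}$, as in \cite{Chi}. By Kostant \cite{Kos}, the gradients $\nabla\varphi_i$ at a regular element form a basis of its centralizer. Let $\fk$ be the centralizer of $X_0$ and $K\subset G$ the corresponding connected group. A prime denotes $\pa/\pa\la$.

\subsection{Multi-Poisson structure on $\fg_n^0$}

Fix $0\le k\le n$, and put $l=n-k$ and $L=\la^{-l}X$. A tangent vector to $\fg^0_n$ is then a sum $\delta L=\sum_{j=-l}^{k-1}u_j\la^j$. For a Laurent series $u$ at $0$ or at $\infty$, let $u_+$ be its part of nonnegative degree, and let $u_-=u-u_+$. Let $\langle u,v\rangle$ be the coefficient of $\la^{-1}$ in $(u,v)$. We call $u$ a gradient of a function $F$ if $dF(\delta L)=\langle u,\delta L\rangle$. If $u,v$ are gradients of $F_1,F_2$, the tensor $P=P_{k+1}$ of \cite[Section~2.2]{Chi} is given by
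\begin{equation}\label{P}
P\,dF_1=[u_+,L]_--[u_-,L]_+,\qquad \{F_1,F_2\}=\langle L,[u_+,v_+]-[u_-,v_-]\rangle .
\end{equation}
If $[u,L]=0$, then $P\,dF_1=[u_+,L]=-[u_-,L]$. In particular, the Hamiltonian vector fields of the $\psi_{i,j}$ span the same space as the fields
\begin{equation}\label{lax}
[(\la^j\nabla\varphi_i(X))_+,L],\qquad j\in\mathbb Z,
\end{equation}
and spectral invariants are in involution. The group $K$ acts by conjugation and preserves $P$.

\subsection{Eigenvalues at infinity}

Put $z=1/\la$ and write
\[
\gamma=z^kL=X_0+zx(z),\qquad x(z)=X_1+zX_2+\cdots .
\]
In local arguments we allow any $x(z)\in\fg[[z]]$. Let $\Delta$ be the invariant polynomial whose restriction to $\fh$ is the product of all roots. For $x\in\fg$ write
\[
\Delta(X_0+zx)=z^\nu\big(\Delta_0(x)+O(z)\big),\qquad \Delta_0\not\equiv0,
\]
and let $U=\{x\in\fg\mid\Delta_0(x)\ne0\}$. We call $\gamma$, or $L$, \emph{generic} if $x(0)\in U$. Equivalently, $\Delta(\gamma)$ has order exactly $\nu$.

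For $x$ near a point of $U$ and small $z\neq0$, the element $X_0+zx$ is regular semisimple. So it is conjugate to some $D(z,x)\in\fh$ that depends holomorphically on $(\log z,x)$, and $D(e^{2\pi i}z,x)=wD(z,x)$ for some $w\in W$. (For nilpotent $X_0$, the class of $w$ is the one studied by Kazhdan and Lusztig \cite{KL}.) Let $N$ be the order of $w$. Since $D$ is bounded, it is holomorphic in $(z^{1/N},x)$ at $z=0$. Its value there lies in a finite set, so it \emph{does not depend on $x$}:
\begin{equation}\label{D}
D(z,x)=D_0+\sum_{s>0}d_s(x)z^s,\qquad d_s(x)\in\fh_s:=\ker\big(w-e^{2\pi is}\big).
\end{equation}
Let $\fa$ be the space of Puiseux series $\sum_s\eta_sz^s$ with $\eta_s\in\fh_s$, and let $\fa_{\ge0}$ be the subspace with exponents $s\geq0$. It has a $\C[[z]]$-basis $z^{s_i}\eta_i$, $1\le i\le h$, with $0\le s_i<1$.

For generic $\gamma$ we have $\gamma=\Ad(g)D$, where $D=D(z,x(z))=\sum D_sz^s\in\fa_{\ge0}$ and $g\in G\big(\C((z^{1/N}))\big)$. There are $|W|$ choices of $D$. We fix one and continue it as $\gamma$ varies. Let $\ft\subset\fg((z))$ be the centralizer of $\gamma$. For $\La\in\fa$ put $Y_\La=\Ad(g)\La$. This does not depend on the choice of $g$.

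\begin{Proposition}\label{prop:key}
Let $\gamma$ be generic.
\begin{enumerate}
\item[(i)] For each root $\alpha$, the order $v_\alpha$ of $\alpha(D)$ in $z$ is locally constant, and $0\le v_\alpha\le1$.
\item[(ii)] For each integer $j$, the map $\La\mapsto Y_\La$ is a bijection from $z^j\fa_{\ge0}$ onto $\ft\cap z^j\fg[[z]]$.
\item[(iii)] Let $x(z)$ change by $O(z^i)$, where $i\ge1$. Then $D$ changes only in exponents $>i$, and $Y_\La$ changes by $O(z^{i+j})$ for $\La\in z^j\fa_{\ge0}$. The same holds for infinitesimal changes.
\end{enumerate}
\end{Proposition}

\begin{proof}
First let $x$ be constant. The first order variation of $D$ is the $\fh$-component of $\Ad(g^{-1})\delta\gamma$. Hence
\begin{equation}\label{grad}
z\Ad(g)\eta=\nabla_x(\eta,D(z,x))=\sum_{s>0}z^s\,\nabla(\eta,d_s(x)),\qquad\eta\in\fh .
\end{equation}
The product of the functions $\alpha(D(z,x))$ is $z^\nu$ times a unit. So each of them is $z^{v_\alpha}$ times a unit. Take $\eta$ dual to $\alpha$ in \eqref{grad}. The right side is $O(z^{v_\alpha})$, while the left side has square length $z^2(\alpha,\alpha)$. This gives (i).

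Now take $\eta=\eta_i\in\fh_{s_i}$. Then $(\eta_i,d_s)=0$ unless $s+s_i$ is an integer. By \eqref{grad}, the exponents of $z$ in $\Ad(g)z^{s_i}\eta_i$ are integers greater than $s_i-1\ge-1$. So this element is a holomorphic function of $(z,x)$ at $z=0$. Substituting $x=x(z)$ in it and in \eqref{D} proves (iii), and shows that $Y_\La\in\ft\cap z^j\fg[[z]]$ for $\La\in z^j\fa_{\geq0}$. By dimension, every element of $\ft$ is some $Y_\La$. If it lies in $z^j\fg[[z]]$, its adjoint eigenvalues $\alpha(\La)$ are $O(z^j)$, so $\La\in z^j\fa_{\ge0}$.
\end{proof}

\subsection{Complete integrability}

We use Elashvili's conjecture, which is a theorem \cite{CM}: the centralizer of any element of $\fg$ has index $h$. That is, the set $U'$ of $x\in U$ for which the form $(x,[\,\cdot\,,\cdot\,])$ on $\fk$ has corank $h$ is open and dense. Its relevance to integrability was found by Bolsinov \cite{Bol}, whose criterion covers the case $n=1$ of Theorem~\ref{thm:int}.

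\begin{Lemma}\label{lem:el}
Let $x(0)\in U'$. If $A\in\fg((z))$ and $[A,\gamma]\in z\fg[[z]]$, then $A\in\ft+\fg[[z]]$.
\end{Lemma}

\begin{proof}
The skew form $(\gamma,[\,\cdot\,,\cdot\,])$ on $\fg[[z]]$ has corank $h$, and its kernel modulo $z$ is $\fk$. Split off a complement of $\fk$, on which the form is unimodular. What remains is a form $z(x(0),[\,\cdot\,,\cdot\,])+O(z^2)$ on $\fk[[z]]$ of corank $h$, and its first term already has corank $h$. So every nonzero elementary divisor of $\ad\gamma$ is $1$ or $z$, which gives the claim.
\end{proof}

\begin{Theorem}\label{thm:int}
Let $X_0\in\fg$ be arbitrary and $1\le k\le n$. On the generic symplectic leaves of $P_{k+1}$, the functions $\psi_{i,j}$ form a completely integrable system in the sense of Liouville. In particular, each of the vector fields \eqref{lax}, which as fields on $\fg_n^0$ do not depend on $k$, is completely integrable.
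\end{Theorem}

\begin{proof}
The singular elements have codimension three in $\fg$. So on a dense open subset of $\fg^0_n$ we have $X_1\in U'$, and $X(\la)$ is regular for all $\la\in\C$. At such a point, let $\delta L$ be tangent to the leaf and annihilated by all $d\psi_{i,j}$. It suffices to show that $\delta L$ is in the span of \eqref{lax}, since then the level sets in the leaf are Lagrangian.

We have $(\delta X,\nabla\varphi_i(X))=0$ identically in $\la$, and $\ad X(\la)$ has constant rank on $\C$. Hence $\delta L=[A,L]$ with $A\in\fg[\la]$. By Lemma~\ref{lem:el}, $A=Y_++\beta$ with $Y\in\ft$ and $\beta\in\fg$. Since the $\nabla\varphi_i(X)$ span $\ft$ over $\C((z))$, the vector $[Y_+,L]$ is in the span of \eqref{lax}. Thus $[\beta,L]$ is tangent to the leaf.

For $k\geq1$, \eqref{P} now gives $[\beta,X_0]=0$ and $[\beta,X_1]\in[X_0,\fg]=\fk^\perp$. So $\beta$ is in the kernel of the form $(X_1,[\,\cdot\,,\cdot\,])$ on $\fk$, which has dimension $h$. The constant terms of elements of $\ft\cap\fg[[z]]$ lie in this kernel and also form a space of dimension $h$. Hence $\beta=\tilde Y_+$ for some $\tilde Y\in\ft$, and $[\beta,L]$ is in the span of \eqref{lax} too.
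\end{proof}

\section{From isospectral flows to isomonodromic flows}

\subsection{Times and Hamiltonians}

At $\infty$, put $\cD_\infty=\la^kD$, so that $L=\Ad(g)\cD_\infty$. If $l\ge2$, we assume that $X_n$ is regular semisimple. Then at $0$ we have $L=\Ad(g)\cD_0$ with $g\in G(\C[[\la]])$ and $\cD_0\in\la^{-l}\fh[[\la]]$. If $l\le1$, all objects attached to the point $0$ are omitted. They may also be omitted when $l\geq2$, if one wants only the times at $\infty$; then no assumption on $X_n$ is needed.

The points $X$ satisfying these conditions, with $X_1\in U$ and with a choice of $\cD_\infty$ and $\cD_0$, form a finite unramified cover of a dense open subset of $\fg^0_n$. Let $M$ be a connected component of this cover. The group $K$ acts on $M$.

For $o\in\{0,\infty\}$ write
\[
\cD_o=Q_o'+\theta_o\la^{-1}+(\text{terms smaller than $\la^{-1}$ at $o$}),
\]
where $Q_o$ has no constant term. Let $Q^{\tp}$ be the part of $Q_\infty$ of degree greater than $k$ in $\la$. Choose a basis $\La_1,\dots,\La_\mu$, consisting of monomials, of the span of
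\[
\eta\la^r\quad(\eta\in\fh_{-r},\ 0<r\le k),\qquad\qquad \eta\la^{-r}\quad(\eta\in\fh,\ r=1,\dots,l-1).
\]
Put $o(a)=\infty$ if $\La_a$ is of the first kind, and $o(a)=0$ otherwise. Each unit interval of exponents contributes $h$ dimensions, so $\mu$ is given by \eqref{mu}. Define the \emph{times} $t_a$ and the \emph{Hamiltonians} $H_a$ by
\[
Q_\infty+Q_0=Q^{\tp}+\sum_at_a\La_a,\qquad H_a=\epsilon_{o(a)}\langle\La_a,\cD_{o(a)}\rangle,\qquad \epsilon_\infty=1,\quad\epsilon_0=-1 .
\]
Put $\fn_\infty=z\fg[[z]]$ and $\fn_0=\fg[[\la]]$. The series $Y_a=\Ad(g)\La_a$ at $o=o(a)$ splits as
\[
Y_a=A_a+B_a,\qquad B_a\in\fn_o,\qquad A_a=(Y_a)_+\ \text{ if } o=\infty,\qquad A_a=(Y_a)_-\ \text{ if } o=0 .
\]

\begin{Theorem}\label{thm:main}
For all $\fg$, $n$, $k$ and $X_0$, the following hold on $M$.
\begin{enumerate}
\item[(i)] $P\,dH_a=[A_a,L]$ and $\{H_a,H_b\}=0$.
\item[(ii)] The formula $E_aL=A_a'$ defines a $K$-invariant vector field $E_a$. It satisfies $E_at_b=\delta_{ab}$ and annihilates $Q^{\tp}$, $\theta_\infty$ and $\theta_0$.
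\item[(iii)] The fields $E_a$ preserve $P$, commute with each other, and satisfy $E_aH_b=E_bH_a$.
\item[(iv)] The equations
\begin{equation}\label{sys}
\frac{\pa L}{\pa t_a}=[A_a,L]+\frac{\pa A_a}{\pa\la},\qquad a=1,\dots,\mu,
\end{equation}
are compatible, and $\sum_a H_a\,dt_a$ is closed along their solutions.
\item[(v)] Let $X_1\in U'$ and $A\in\fg[\la,\la^{-1}]$. If both $[A,L]$ and $A'$ are tangent to $\fg_n^0$, then $A\in\fk+\sum_a\C A_a$.
\end{enumerate}
\end{Theorem}

In any solution of \eqref{cond} with $l=n-k$, both $[A,L]$ and $A'$ are tangent to $\fg^0_n$. So (v) says that no further flow satisfies this condition.

\begin{proof}
Let $o=o(a)$, and let $R_a$ be the derivative of $Y_a$ with respect to the Laurent series $L$ at $o$. It vanishes on $\Ad(g)\fh$ and acts on $\Ad(g)\fg_\alpha$ by $\alpha(\La_a)/\alpha(\cD_o)$. Hence $R_a$ is symmetric and $R_a[u,L]=[u,Y_a]$. We claim that for $u\in\fn_o$,
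\begin{equation}\label{est}
R_a(u')\in\fn_o,\qquad\text{and the variation $\delta L=u'$ does not change $Q_o$ or $\theta_o$.}
\end{equation}
At $\infty$ we have $u'=O(z^2)$, so $\delta x=O(z^{k+1})$. As $\La_a\in z^{-k}\fa_{\ge0}$, the claim follows from Proposition~\ref{prop:key}(iii). At $0$ it is clear, because $g$ is regular there and $\alpha(\La_a)/\alpha(\cD_0)=O(\la)$. Note also that $A_b\in\fn_o$ when $o(b)\ne o$, and that $\langle\fn_o,\fn_o\rangle=0$.

(i) The variation of $\cD_o$ is the $\fh$-component of $\Ad(g^{-1})\delta L$. So $\epsilon_oY_a$ is a gradient of $H_a$, and \eqref{P} applies.

(ii) By Proposition~\ref{prop:key}(ii), $A_a$ has degree at most $k$. If it has a pole at $0$, the order is at most $l-1$. So $A_a'$ is a tangent vector, and it is clearly $K$-equivariant. We have
\begin{equation}\label{Yprime}
Y_a'=[g'g^{-1},Y_a]+\Ad(g)\La_a' ,
\end{equation}
so the variation $\delta L=Y_a'$ changes $\cD_o$ by $\La_a'$. By \eqref{est}, the term $B_a'=Y_a'-A_a'$ does not affect $Q_o$ or $\theta_o$, and $A_a'$ does not affect $Q$ or $\theta$ at the other point.

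(iii) Let $F_1=\langle u,L\rangle$ and $F_2=\langle v,L\rangle$ with constant Laurent polynomials $u,v$. Write $u_\infty=u_-$ and $u_0=u_+$, and likewise for $v$. Then $E_aF_1=\langle u_o,Y_a'\rangle=-\langle u_o',Y_a\rangle$. This function has the gradient $-R_a(u_o')$, which lies in $\fn_o$ by \eqref{est}. Hence \eqref{P} gives
\[
\{E_aF_1,F_2\}=\epsilon_o\langle L,[R_au_o',v_o]\rangle=\epsilon_o\langle u_o',R_a[v_o,L]\rangle=\epsilon_o\langle Y_a,[u_o',v_o]\rangle .
\]
Adding the analogous expression for $\{F_1,E_aF_2\}$, we obtain $-\epsilon_o\langle Y_a',[u_o,v_o]\rangle=E_a\{F_1,F_2\}$. Thus $E_a$ preserves $P$.

To show that $[E_a,E_b]=0$, it suffices to show that $E_aA_b=E_bA_a$. If $o(a)\ne o(b)$, both sides vanish by \eqref{est}. If $o(a)=o(b)=o$, then $E_aY_b\equiv R_b(Y_a')$ modulo $\fn_o$. By \eqref{Yprime}, the $\alpha$-component of $R_b(Y_a')$ is that of $g'g^{-1}$ multiplied by $-\alpha(\La_a)\alpha(\La_b)/\alpha(\cD_o)$. This is symmetric in $a$ and $b$.

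Finally, $E_aH_b=\epsilon_{o(b)}\langle Y_b,A_a'\rangle$. If $o(a)\ne o(b)$, this equals $\epsilon_{o(b)}\langle A_b,A_a'\rangle$, which is symmetric by integration by parts. If $o(a)=o(b)=o$, then
\[
\epsilon_o(E_aH_b-E_bH_a)=\langle B_b,A_a'\rangle+\langle A_b,B_a'\rangle=\langle Y_b,Y_a'\rangle=\langle\La_b,\La_a'\rangle=0 ,
\]
because the exponents of $\La_a$ and $\La_b$ have the same sign.

(iv) Put $V_a=E_a+P\,dH_a$. By (i) and (iii), $[V_a,V_b]=P\,d(E_aH_b-E_bH_a)=0$. Since Lax flows preserve $\cD_o$, we have $V_at_b=\delta_{ab}$ and $V_aH_b=E_aH_b=V_bH_a$.

(v) As $A'$ is tangent, $A$ has degree at most $k$ and a pole of order at most $\max(l-1,0)$ at $0$. As $[A,L]$ is tangent, Lemma~\ref{lem:el} gives $A\in\ft+\fg[[z]]$. By Proposition~\ref{prop:key}(ii), the positive powers of $\la$ in $A$ are then those of a combination of the $A_a$. If $l\geq2$, the root components of $\Ad(g^{-1})A$ are regular at $0$, because $[A,L]=O(\la^{-l})$. So the negative powers in $A$ are also those of a combination of the $A_a$. What remains is a constant $\beta$ with $[\beta,L]$ tangent, that is, $\beta\in\fk$.
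\end{proof}

\subsection{Symplectic reduction}

For regular $X_0$, the orbits of $K$ are the leaves of the distribution by which Chiba reduces. In general, consider a point of $M$ near which the dimension of the $K$-orbits, and the rank of the induced Poisson tensor on the local quotient, are constant. Such points form a dense open set.

\begin{Theorem}\label{thm:red}
Near such a point, the local quotient $M/K$ has coordinates $(t,q,p,c)$, where $(q,p)$ are Darboux coordinates and $(t,c)$ are Casimir functions. It has a section $X(t,q,p,c)$ such that
\begin{equation}\label{exact}
\frac{\pa X}{\pa t_a}=\la^l\frac{\pa A_a}{\pa\la},\qquad a=1,\dots,\mu .
\end{equation}
The Hamiltonian equations
\begin{equation}\label{ham}
\frac{\pa q_i}{\pa t_a}=\frac{\pa H_a}{\pa p_i},\qquad\frac{\pa p_i}{\pa t_a}=-\frac{\pa H_a}{\pa q_i}
\end{equation}
are compatible. On the section they take the form \eqref{sys}, with $A_a$ replaced by $A_a-\beta_a$ for some $\beta_a\in\fk$ independent of $\la$.
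\end{Theorem}

\begin{proof}
Each coefficient of $Q_o$ is a combination of functions $\langle\La,\cD_o\rangle$, with monomials $\La$ that vanish at $o$. The gradient $\Ad(g)\La$ is regular at $o$, by Proposition~\ref{prop:key}(ii) if $o=\infty$. So the Hamiltonian vector field is $0$, or $[\beta,L]$ with $\beta$ constant. In the second case $\beta\in\fk$, since the field is tangent. Hence the coefficients of $Q_o$, and in particular the times, are Casimir functions on $M/K$.

In a level set $\{t=t^0\}$, choose a slice to the $K$-orbits and Darboux--Weinstein coordinates $(q,p,c)$ on it. Transport both by the commuting flows of the $E_a$. By Theorem~\ref{thm:main}(ii) and (iii), this gives a section and coordinates of the required kind, with $E_a=\pa/\pa t_a$. This is \eqref{exact}. The fields $V_a$ descend to \eqref{ham}, and projecting $V_a$ to the section subtracts a vector $[\beta_a,L]$.
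\end{proof}

\begin{Example}\label{ex}
Let $\fg=\mathfrak{sl}_2$ and $X_0=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, and write $-\det X=\sum_j\psi_j\la^{2n-j}$. Then $\psi_1$ is the upper right entry of $X_1$, and $U=\{\psi_1\ne0\}$.

(a) Let $n=k=3$, $\psi_1=1$ and $\psi_2=0$. Integrating $\sqrt{-\det X}$ gives
\[
Q_\infty=\big(\tfrac27\la^{7/2}+\tfrac13\psi_3\la^{3/2}+\psi_4\la^{1/2}\big)\operatorname{diag}(1,-1).
\]
So $\psi_3/3$ and $\psi_4$ are times. They are the parameters $\alpha_4$ and $\alpha_6$ found by hand in \cite[Section~4.2(i)]{Chi}.

(b) Let $n=3$ and $k=1$. Only one time is found in \cite[Section~4.2(iii)]{Chi}, and Theorem~\ref{thm:main}(v) shows that there is only one with $A$ polynomial. But $\mu=2$. The second time is an eigenvalue of $X_3$, and its matrix $A$ has a pole at $0$.

(c) Let $n=k=2$. The flow that leads to $\mathrm{P_I}$ has $A'=X_0$. The variation $\delta X=X_0$ changes the Casimir functions $(\psi_1,\psi_2,\psi_3)$ of the reduced space by $(0,0,\psi_1)$. So when $X_1\notin U$, none of them can serve as a time for this flow.
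\end{Example}

\section{Painlev\'e property}

In this section we regard $\fg$ and $G$ as matrices through the adjoint representation, and write $g[L]=gLg^{-1}+g'g^{-1}$. We call $\infty$ \emph{active} if $k\ge1$, and $0$ \emph{active} if there are times attached to it.

\subsection{Formal normal form}

For generic $\gamma=gDg^{-1}$, let $\Theta(\gamma)$ be the component of $z(\pa_zg)g^{-1}$ orthogonal to the centralizer of $\gamma$. Let $S$ be the inverse of $\ad\gamma$ on $\ft^\perp$, extended by zero on $\ft$. Differentiating $\gamma=gDg^{-1}$ gives
\begin{equation}\label{thetaS}
\Theta=-S(z\pa_z\gamma)\in\fg((z)).
\end{equation}

\begin{Lemma}\label{lem:theta}
For every generic $\gamma$ we have $\Theta(\gamma)\in\fg[[z]]$. More precisely,
\begin{equation}\label{thetaT}
\Theta(\gamma)=\Theta^0(z,x(z))-T(z,x(z))\,\pa_zx(z),
\end{equation}
where $\Theta^0$ and $T$ are holomorphic near $\{0\}\times U$ and the operator $T(0,x)$ is nilpotent.
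\end{Lemma}

\begin{proof}
Let $\eta^i$ be the basis of $\fh$ dual to $\eta_i$. By Proposition~\ref{prop:key}(ii), the dual bases $y_i=\Ad(g)z^{s_i}\eta_i$ and $y^i=\Ad(g)z^{-s_i}\eta^i$ of $\ft$ lie in $\fg[[z]]$ and $z^{-1}\fg[[z]]$, respectively. Hence the orthogonal projection $\pi$ onto $\ft$ has at most a simple pole. So does the operator $C=\sum_i y^iy_i$ in any representation of $\fg$. On the space of weight $\omega$ for $\ft$, this operator acts by $(\omega,\omega)$.

If $\fg$ is simply laced, put $\tilde\fg=\fg$. Otherwise use the embedding $\fg\subset\tilde\fg$ given by $B_m\subset D_{m+1}$, $C_m\subset A_{2m-1}$, $F_4\subset E_6$ or $G_2\subset D_4$, and extend the invariant form. Then $\tilde\fg=\fg\oplus\mathfrak m$, the nonzero weights of $\mathfrak m$ are short roots of $\fg$, and the centralizer $\tilde\ft$ of $\ft$ in $\tilde\fg((z))$ is a Cartan subalgebra. The orthogonal projection $\tilde\pi$ onto $\tilde\ft$ equals $\pi$ on $\fg$. On $\mathfrak m$ it equals $1-C/(\omega,\omega)$, with $\omega$ a short root. So $\tilde\pi$ has at most a simple pole.

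Let $Z_j$ be a $\C[[z]]$-basis of the saturated submodule $\tilde\ft\cap\tilde\fg[[z]]$. There are $u_j\in\tilde\fg[[z]]$ with $(u_i,Z_j)=\delta_{ij}$. So the dual basis $Z^j=\tilde\pi u_j$ of $\tilde\ft$ lies in $z^{-1}\tilde\fg[[z]]$. Now $z\pa_zZ_j\equiv[\Theta,Z_j]$ modulo $\tilde\ft$, and $\Theta\perp\tilde\ft$. All roots of $\tilde\fg$ have the same square length $\ell$. Therefore
\[
\ell\,\Theta=\sum_j[Z^j,[Z_j,\Theta]]=-\sum_j[Z^j,z\pa_zZ_j].
\]
The right side has no pole, because $z\pa_zZ_j\in z\tilde\fg[[z]]$. This proves the first assertion.

For $\gamma=X_0+zx$ with $x\in U$ constant, $S=S(z,x)$ is holomorphic in $x$ and has a pole of bounded order at $z=0$. By \eqref{thetaS}, formula \eqref{thetaT} holds with $\Theta^0=-zS(z,x)x$ and $T=z^2S(z,x)$. Taking $x(z)$ constant shows that $\Theta^0$ is holomorphic. Taking $x(z)=x+zu$ then shows that $T(z,x+zu)u$ has no pole, for all $x\in U$ and $u\in\fg$. If $T$ had a pole, its leading coefficient would therefore annihilate every $u$, which is absurd. So $T$ is holomorphic. Its eigenvalues are $0$ and $z^2/\alpha(D)$. They tend to $0$ with $z$, since $v_\alpha\le1$.
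\end{proof}

\begin{Proposition}\label{prop:nf}
Let $L\in M$ and let $o$ be active. There exist a Laurent series $\tilde L\in L+\fn_o$ and a $G$-valued Puiseux series $\hat g$ at $o$ such that
\[
\tilde L=\hat g\tilde\cD\hat g^{-1},\qquad L=\hat g\big[\tilde Q'+\tilde\theta\la^{-1}\big].
\]
Here $\tilde\cD$ and $\tilde Q$ are the series $\cD_o$ and $Q_o$ of $\tilde L$, and $\tilde\theta\in\fh$. For each root $\alpha$, the functions $\alpha(\tilde Q)$ and $\alpha(Q_o)$ have the same leading term.
\end{Proposition}

\begin{proof}
At $0$ this is the classical formal diagonalization, with $\hat g\in G(\C[[\la]])$ and $\tilde L=L-\hat g'\hat g^{-1}$.

At $\infty$ we solve $L=\tilde L-z\Theta(\tilde\gamma)$ for $\tilde L=\la^k\tilde\gamma$, where $\tilde\gamma=X_0+z\tilde x$. By \eqref{thetaT}, the equation reads
\[
\tilde x=x+z^k\big(\Theta^0(z,\tilde x)-T(z,\tilde x)\pa_z\tilde x\big).
\]
It gives $\tilde x(0)=X_1$. If $k\ge2$, it expresses the coefficient of $z^j$ in $\tilde x$ through the earlier ones. If $k=1$, it does so after inversion of $1+jT(0,X_1)$, which is possible because $T(0,X_1)$ is nilpotent.

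Write $\tilde L=g\tilde\cD g^{-1}$ and $\Gamma=-z\Theta(\tilde\gamma)\in\fn_\infty$. Then $\Gamma$ is the component of $g'g^{-1}$ orthogonal to the centralizer of $\tilde L$. So $b=g^{-1}[\Gamma]$ takes values in $\fh$, and $g^{-1}[L]=\tilde\cD+b$. The connection $\pa_\la-b$ is equivalent to $\pa_\la-\Gamma$, which has a regular singularity at $\infty$. Hence $b=O(\la^{-1})$. The terms of $\tilde\cD+b$ of degree less than $-1$ are removed by multiplying $g$ on the right by the exponential of their integral. This defines $\hat g$.

By Proposition~\ref{prop:key}(iii), $\tilde Q-Q_\infty$ has degree less than $1$. On the other hand, $\alpha(Q_\infty)$ has degree $k+1-v_\alpha\ge1$.
\end{proof}

\subsection{Meromorphic continuation}

Along a solution of \eqref{sys}, $Q^{\tp}$ is constant. For $o$ active, let $c_{o,\alpha}(t)$ be the leading coefficient of $\alpha(Q_o)$. This is the coefficient of $\la^{k+1-v_\alpha}$ if $o=\infty$, and of $\la^{1-l}$ if $o=0$. It is an affine function of $t$, and it is a nonzero constant when $o=\infty$ and $v_\alpha<1$. Put
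\[
\cT=\{t\in\C^\mu\mid c_{o,\alpha}(t)\ne0\text{ for all active $o$ and all roots $\alpha$}\}.
\]

\begin{Theorem}\label{thm:PP}
For every solution of \eqref{sys} with initial value in $M$, the coefficients $X_1,\dots,X_n$ extend to meromorphic functions on the universal cover of $\cT$.
\end{Theorem}

The proof follows the principle of \cite{Miw,Mal,BeSa}: we keep the Stokes data fixed and solve a Fredholm problem.

\begin{proof}
Let $L^0$ be the initial value, with times $t^0$. Consider the convex open set
\[
\Omega=\big\{t \bigm| |c_{o,\alpha}(t)-c_{o,\alpha}(t^0)|<\tfrac12|c_{o,\alpha}(t^0)|\text{ for all }o,\alpha\big\}\subset\cT .
\]
We first extend the solution to $\Omega$.

\emph{Step 1. Stokes data.} At an active point $o$, apply Proposition~\ref{prop:nf} to $L^0$. Put
\[
\La(t)=\sum_{o(a)=o}(t_a-t_a^0)\La_a,\qquad e(t)=e^{\tilde Q+\La(t)}\la^{\tilde\theta},\qquad \hat Y_a=\hat g\La_a\hat g^{-1}=Y_a(\tilde L).
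\]
We use the multisummability of formal solutions and the structure of Stokes matrices \cite{BBRS,LR}, in the following form. Between two consecutive singular directions, $\hat g$ has a holomorphic sum $g_j$. It is asymptotic to $\hat g$ in a slightly wider sector, and $L^0=g_j[\tilde Q'+\tilde\theta/\la]$. Near the singular direction separating $g_j$ from $g_{j+1}$,
\[
g_{j+1}=g_j\,e(t^0)\exp(\sigma)\,e(t^0)^{-1},\qquad\sigma\in\bigoplus\fg_\alpha,
\]
where the sum is over the roots for which the leading term of $\alpha(\tilde Q)$ is real and negative in that direction. These data are compatible with the formal monodromy. The cited results concern matrix equations. They give this form because summation respects algebraic relations, so that the $g_j$ and the Stokes matrices are automorphisms of $\fg$.

\emph{Step 2. A smooth gauge transformation.} In a narrow sector around each singular direction, let $\rho$ be a smooth function of $\arg\la$ that increases from $0$ to $1$, chosen $2\pi$-periodically. Put
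\[
u(t)=e(t)\exp(\rho\sigma)e(t)^{-1}.
\]
For $t\in\Omega$, the argument of each $c_{o,\alpha}(t)$ is within $\pi/6$ of its initial value. So $u(t)-1$ and all its derivatives are exponentially small at $o$, locally uniformly in $t$.

Define $g^\rho=g_ju(t^0)$ in the narrow sectors and $g^\rho=g_j$ between them. This is a smooth function. When $\arg\la$ increases by $2\pi$, both $g^\rho$ and $\hat g$ are multiplied on the right by the same factor. Since $\hat Y_a$ is single-valued, so is $g^\rho\La_a(g^\rho)^{-1}$. Take cutoff functions $\chi_o$, equal to $1$ near $o$ and supported in small disjoint discs, and put
\[
\Phi=\exp\Big(\sum_o\chi_o\,g^\rho\La(t)(g^\rho)^{-1}\Big).
\]
This is smooth on $\C^*$ and holomorphic in $t$. Near $o$ it equals the holomorphic function $\Phi_j=g_je^{\La(t)}g_j^{-1}$ outside the narrow sectors. Inside them,
\begin{equation}\label{flat}
\Phi\Phi_j^{-1}=g_j\,u(t^0)u(t)^{-1}g_j^{-1},
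\end{equation}
which differs from $1$ by a function flat at $o$. Hence $\omega=(\bar\pa\Phi)\Phi^{-1}$ extends to a smooth $\fg$-valued $(0,1)$-form on $\mathbb P^1$. It is flat at $0$ and $\infty$, holomorphic in $t\in\Omega$, and zero at $t^0$.

\emph{Step 3. The Fredholm problem.} Let $\bar\pa^{-1}$ be the inverse of $\bar\pa$ on $\mathbb P^1$, normalized to vanish at $\infty$. The operator $F\mapsto\bar\pa^{-1}(F\omega)$ on continuous matrix functions is compact, holomorphic in $t$, and zero at $t^0$. By the analytic Fredholm theorem, the problem
\[
\bar\pa F=-F\omega,\qquad F(\infty)=1
\]
has a solution meromorphic in $t\in\Omega$. Let $t$ be outside the polar set. Then $F$ is smooth, and its Taylor series $\hat F$ at $0$ and at $\infty$ contain no antiholomorphic terms. Since $\omega$ takes values in $\fg$, the function $\det F$ and the transform of the Lie bracket by $F$ are holomorphic on $\mathbb P^1$, hence constant. So $F$ takes values in $G$.

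The function $\Psi=F\Phi$ is holomorphic on $\C^*$. Put
\[
L(t)=\Psi[L^0],\qquad\hat A_a=(\pa_{t_a}\Psi)\Psi^{-1},\qquad\text{so that}\qquad\pa_{t_a}L=[\hat A_a,L]+\hat A_a' .
\]
We have $\Phi_j[L^0]=L^0+g_j\La(t)'g_j^{-1}$. By \eqref{flat}, in every sector at an active point $o$ there are asymptotic expansions
\begin{equation}\label{asy}
L(t)\sim\hat F[L^t],\quad L^t:=L^0+\hat g\La(t)'\hat g^{-1},\qquad \hat A_a\sim(\pa_{t_a}\hat F)\hat F^{-1}+\delta_{o,o(a)}\hat F\hat Y_a\hat F^{-1}.
\end{equation}
At an inactive point the same holds with $L^t=L^0$. By Proposition~\ref{prop:key}(ii), $L^t-L^0=O(\la^{k-1})$ at $\infty$, and $L^t$ has a pole of order at most $l$ at $0$. So $\la^lL(t)\in\fg^0_n$. Its coefficients are meromorphic on $\Omega$, because they are determined by the values of $F[L^0]$ at $n$ points where the cutoff functions vanish nearby. Also $(\pa_{t_a}\hat F)\hat F^{-1}\in\fn_o$ at both points. Hence $\hat A_a$ is the part of $\hat F\hat Y_a\hat F^{-1}$ complementary to $\fn_{o(a)}$.

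\emph{Step 4. Comparison with \eqref{sys}.} At an active point, the series $\tilde L^t=\hat g(\tilde\cD+\La(t)')\hat g^{-1}$ satisfies $L^t-\tilde L^t=L^0-\tilde L\in\fn_o$. Since $t\in\cT$, its discriminant has the same order as that of $\tilde L$. So $\tilde L^t$, $L^t$ and $\hat F[L^t]$ are generic if $o=\infty$, and have regular semisimple leading terms if $o=0$. If $k=0$, then $\hat F[L^0]$ is generic as well. Thus $L(t)\in M$, with the eigenvalues chosen by continuity. Moreover $Y_a(\tilde L^t)=\hat Y_a$.

Let $o(a)=\infty$. Proposition~\ref{prop:key}(iii) gives $\hat Y_a-Y_a(L^t)=O(1)$. Call its constant term $\beta_a(t)$. It does not involve $F$, so it is \emph{holomorphic on all of $\Omega$}. Since $\hat F^{-1}\hat F'=O(z^2)$ and $\hat F=1+O(z)$, the same proposition gives
\[
Y_a(L(t))=\hat F\,Y_a\big(L^t+\hat F^{-1}\hat F'\big)\hat F^{-1}=\hat F\hat Y_a\hat F^{-1}-\beta_a(t)+O(z).
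\]
So $\hat A_a=A_a(L(t))+\beta_a(t)$. If $o(a)=0$, the same identity holds with $\beta_a=0$, because changing $L$ by an element of $\fn_0$ changes $Y_a$ by an element of $\fn_0$. Therefore
\[
\pa_{t_a}L=V_a(L)+[\beta_a(t),L],
\]
and $\beta_a\in\fk$ because the other two terms are tangent to $\fg^0_n$.

Define $\Xi(t)\in K$ by solving the linear equation $d\Xi=\big(\sum_a\beta_adt_a\big)\Xi$, $\Xi(t^0)=1$, along the segment from $t^0$ to $t$. It is holomorphic on $\Omega$. The $V_a$ are $K$-invariant, so near $t^0$ the function $\Xi^{-1}L(t)\Xi$ satisfies \eqref{sys} along these segments. It is therefore the given solution. This extends the solution meromorphically to $\Omega$, with values in $M$ outside a proper analytic subset.

\emph{Step 5. Continuation.} The set $\Omega$ depends on $t^0$ and $Q^{\tp}$, but not otherwise on the initial value. It contains a ball about $t^0$ whose radius is bounded below on compact subsets of $\cT$. Given a path in $\cT$, we can restart the construction finitely many times, at regular points close to the path. This continues the solution along the path. The monodromy theorem completes the proof.
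\end{proof}

\section{Polynomial Painlev\'e systems: $X_0$ regular}\label{sec:poly}

In this section $k\ge1$, and we use only the $hk$ times at $\infty$.

\subsection{Dependence on the times}

\begin{Theorem}\label{thm:poly1}
Let $X_0$ be regular. Then every solution of \eqref{sys} is meromorphic on $\C^{hk}$. The functions $X(t,q,p,c)$, $A_a$ and $H_a$ of Theorem~\ref{thm:red} are polynomials in $t$.
\end{Theorem}

\begin{proof}
The $\nabla\varphi_i(\gamma)$ are independent modulo $z$, so they form a $\C[[z]]$-basis of $\ft\cap\fg[[z]]$. By Proposition~\ref{prop:key}(ii), the $\nabla\varphi_i(D)$ form a basis of $\fa_{\ge0}$. Let $J\in GL_h(\C[[z]])$ be their matrix in the basis $z^{s_i}\eta_i$. Modulo $z^j$, it is a polynomial in the $D_s$ with $s<j$. Its determinant is a nonzero constant times $z^{-\sum s_i}\prod_{\alpha>0}\alpha(D)$. Truncating $D$ to the exponents $s<1$ does not change $J$ modulo $z$, so no root vanishes on the truncation. Hence all $v_\alpha<1$ and $\cT=\C^{hk}$. Theorem~\ref{thm:PP} gives the first assertion.

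The $D_s$ with $s<1$ are the coefficients of $Q^{\tp}$, and those with $1\le s<k+1$ are linear in $t$. So for fixed $Q^{\tp}$, the matrix $J^{-1}$ modulo $z^k$ is polynomial in $t$. Thus $Y_a=\la^k\sum_ib_{ai}\nabla\varphi_i(\gamma)$, where $b_{ai}\in\C[[z]]$ is polynomial in $t$ modulo $z^k$. For $j\le k$, the coefficient $E_aX_j$ is a multiple of the coefficient of $z^{j-1}$ in this sum. It is therefore a polynomial in $t$ and $X_1,\dots,X_{j-1}$. For $j>k$ it is zero. Integrating successively shows that $X$ is polynomial in $t$.

Since all $v_\alpha<1$, the value $\Delta_0(X_1)$ depends only on $Q^{\tp}$. So $X$ stays in $M$ for all $t\in\C^{hk}$. The functions $A_a$ and $H_a$ are algebraic in $X$. They are thus entire algebraic functions of $t$, that is, polynomials.
\end{proof}

\subsection{Global Darboux coordinates}

Let $\fg=\bigoplus_m\fg_m$ be the grading by height, and let $X_0=f\in\fg_{-1}$ be regular nilpotent. Let $e$ be a highest root vector. Let $\cS\subset\fg^0_n$ be the affine subspace on which the $e$-component of $X_1$ equals $1$. We recall from \cite{Kos} that $f+e$ is regular semisimple, that it is conjugate to an eigenvector of a Coxeter element, and that $\fk\subset\bigoplus_{m<0}\fg_m$ is abelian of dimension $h$. Let $N$ be the Coxeter number, and put $\kappa=(n+1)N-1$.

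\begin{Theorem}\label{thm:poly2}
Let $k=n$. Then $\cS/K$ is an affine space with quasihomogeneous polynomial coordinates $(t,q,p,c)$, consisting of $hn$ times, $n(d-h)-2h$ Darboux coordinates and $h-1$ parameters. In these coordinates Theorem~\ref{thm:red} holds globally, and $X$ and the $H_a$ are polynomials. The weights are
\[
\wdeg t_a=\kappa-j_a,\qquad\wdeg H_a=\kappa+j_a,
\]
where $j_a$ runs over the numbers $m_i+Nr$, $1\le i\le h$, $0\le r<n$. Every solution of \eqref{ham} is meromorphic on $\C^{hn}$.
\end{Theorem}

\begin{proof}
Give the $\fg_m$-component of $X_j$ the weight $jN-1-m$. Only the $e$-component of $X_1$ has weight zero, and it is a Casimir function. So $\cS$ is a Poisson affine space with positive weights and origin $X^*=f\la^n+e\la^{n-1}$. The bracket has weight $-\kappa$.

The coefficient of $z^j$ in $\Delta(\gamma)$ has weight $(j-h)N$. So $\nu=h$, and $\Delta_0$ is a nonzero constant on $\cS$. As $\cS$ is simply connected, we may regard it as a submanifold of $M$. The element $f+ze$ is conjugate to $z^{1/N}(f+e)$. So $w$ is a Coxeter element, with eigenvalues $e^{2\pi im_i/N}$. The coefficient $D_s$ is holomorphic and quasihomogeneous of weight $sN-1$, so it is a polynomial on $\cS$. This gives the weights of $t_a$ and $H_a$.

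Next consider $Q^{\tp}$. Its coefficient $D_{1/N}$ has weight zero, so it is a function of the $e$-component of $X_1$ alone. Let $c$ denote its other $h-1$ components. By \eqref{grad}, the gradients in $X_1$ of all $h$ components are the constant terms of a basis of $\ft\cap\fg[[z]]$, so they are independent. Together with Theorem~\ref{thm:main}(ii), this shows that the differentials of $(t,c)$ are independent on $\cS$.

The $E_a$ and a graded basis of $\fk$ define commuting quasihomogeneous vector fields of negative weight on $\cS$. They are therefore polynomial and locally nilpotent. They are independent at $X^*$. Indeed, $E_at_b=\delta_{ab}$, and an element of $\fk$ fixing $X^*$ is nilpotent and commutes with $f+e$, so it is zero. Include the $t_a$ in a quasihomogeneous coordinate system, and let $\Sigma\subset\{t=0\}$ be a coordinate subspace complementary to the $K$-orbit at $X^*$. The action map
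\[
\fk\times\C^{hn}\times\Sigma\to\cS
\]
is quasihomogeneous with positive weights and has invertible differential at the origin. So it is a polynomial isomorphism. Hence $\C[\cS]^K=\C[\Sigma][t]$, where $\C[\Sigma]$ is the Poisson algebra of functions invariant under $K$ and all $E_a$. The functions $t$ and $c$ are central in $\C[\cS]^K$.

The tensor $P_{n+1}$ is block triangular with $n$ blocks $\ad f$, so its rank is at least $n(d-h)$. Restricting it to the annihilator of the $K$-orbit lowers the rank by at most $2h$. So the rank on $\Sigma$ at the origin is at least $n(d-h)-2h=\dim\Sigma-(h-1)$.

If this number is positive, choose quasihomogeneous coordinates $q_1,p_1$ on $\Sigma$ whose bracket is $1$ at the origin. The bracket is quasihomogeneous, so it is identically $1$. The Hamiltonian fields of $q_1$ and $p_1$ commute and have negative weight. Hence $\C[\Sigma]$ is the tensor product of $\C[q_1,p_1]$ and its Poisson commutant. The commutant is isomorphic to $\C[\Sigma]/(q_1,p_1)$, which is again a polynomial ring with positive weights. Repeating this step, we are left with a graded polynomial ring in $h-1$ variables. It contains the functions $c$, whose differentials are independent at the origin, so it is $\C[c]$.

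Thus $(t,q,p,c)$ are global coordinates on $\cS/K$, and the image of $\C^{hn}\times\Sigma$ is a polynomial section satisfying \eqref{exact}. Finally, $q$ and $p$ are $K$-invariant polynomials in $X$. By Theorem~\ref{thm:poly1}, they are meromorphic on $\C^{hn}$ along every solution.
\end{proof}

\begin{thebibliography}{99}\small\itemsep=0pt
\bibitem{Ala} M.~Alameddine, A twisted $\mathfrak{sl}_2(\C)$ isomonodromic-isospectral correspondence, arXiv:2507.06668.
\bibitem{BBRS} W.~Balser, B.L.J.~Braaksma, J.-P.~Ramis, Y.~Sibuya, Multisummability of formal power series solutions of linear ordinary differential equations, \emph{Asymptotic Anal.} 5 (1991).
\bibitem{BeSa} R.~Beals, D.H.~Sattinger, Integrable systems and isomonodromy deformations, \emph{Phys. D} 65 (1993), arXiv:solv-int/9801010.
\bibitem{BHH} M.~Bertola, J.~Harnad, J.~Hurtubise, Hamiltonian structure of rational isomonodromic deformation systems, \emph{J. Math. Phys.} 64 (2023), arXiv:2212.06880.
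\bibitem{BM} M.~Bertola, M.Y.~Mo, Isomonodromic deformation of resonant rational connections, \emph{Int. Math. Res. Pap.} (2005).
\bibitem{Bol} A.V.~Bolsinov, Compatible Poisson brackets on Lie algebras and completeness of families of functions in involution, \emph{Math. USSR-Izv.} 38 (1992).
\bibitem{BS} C.L.~Bremer, D.S.~Sage, Isomonodromic deformations of connections with singularities of parahoric formal type, \emph{Publ. Res. Inst. Math. Sci.} 48 (2012).
\bibitem{CM} J.-Y.~Charbonnel, A.~Moreau, The index of centralizers of elements of reductive Lie algebras, \emph{Doc. Math.} 15 (2010), arXiv:1005.0831.
\bibitem{Chi} H.~Chiba, Multi-Poisson approach to the Painlev\'e equations: from the isospectral deformation to the isomonodromic deformation, \emph{SIGMA} 13 (2017), 025, arXiv:1604.07847.
\bibitem{DK} B.~Dubrovin, A.~Kapaev, On an isomonodromy deformation equation without the Painlev\'e property, arXiv:1301.7211.
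\bibitem{Har} J.~Harnad, Hamiltonian dynamics, classical $R$-matrices and isomonodromic deformations, arXiv:solv-int/9710012.
\bibitem{Hay} N.~Hayford, The Ising model coupled to 2D gravity: higher-order Painlev\'e equations/the $(3,4)$ string equation, arXiv:2405.03260.
\bibitem{Ina} M.~Inaba, Moduli space of factorized ramified connections and generalized isomonodromic deformation, \emph{SIGMA} 19 (2023), 013.
\bibitem{KL} D.~Kazhdan, G.~Lusztig, Fixed point varieties on affine flag manifolds, \emph{Israel J. Math.} 62 (1988).
\bibitem{Kos} B.~Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, \emph{Amer. J. Math.} 81 (1959); Lie group representations on polynomial rings, \emph{Amer. J. Math.} 85 (1963).
\bibitem{LR} M.~Loday-Richaud, Stokes phenomenon, multisummability and differential Galois groups, \emph{Ann. Inst. Fourier} 44 (1994).
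\bibitem{MM} G.~Magnano, F.~Magri, Poisson--Nijenhuis structures and Sato hierarchy, \emph{Rev. Math. Phys.} 3 (1991).
\bibitem{Mal} B.~Malgrange, Sur les d\'eformations isomonodromiques I, II, in \emph{Mathematics and Physics}, Progr. Math. 37, Birkh\"auser, 1983.
\bibitem{MA} O.~Marchal, M.~Alameddine, Isomonodromic and isospectral deformations of meromorphic connections: the $\mathfrak{sl}_2(\C)$ case, arXiv:2306.07378.
\bibitem{Miw} T.~Miwa, Painlev\'e property of monodromy preserving deformation equations and the analyticity of $\tau$ functions, \emph{Publ. Res. Inst. Math. Sci.} 17 (1981).
\bibitem{Yam} D.~Yamakawa, Tau functions and Hamiltonians of isomonodromic deformations, \emph{Josai Math. Monogr.} 10 (2017); Fundamental two-forms for isomonodromic deformations, \emph{J. Integrable Syst.} 4 (2019).
\end{thebibliography}

\end{document}
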